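\documentclass[11pt,leqno,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Lower Bounds of the First Eigenvalue of Compact K\"ahler
Manifolds by the Holomorphic Sectional Curvature
\thanks{2020 Mathematics Subject Classification Primary 58J50, 35P15;
Secondary 53C55, 53C21}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
If the holomorphic sectional curvature of a closed K\"ahler manifold
is at least $K>0$, then its first non-zero eigenvalue is at least
$2K$. This is optimal in every dimension and improves the estimate of
M.~Wang and X.~Yang. We also bound the eigenvalue from below by the
dimension, the diameter and an arbitrary lower bound of the
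holomorphic sectional curvature. No hypothesis is made on the Ricci
curvature.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $M$ be a closed connected K\"ahler manifold of complex dimension
$n$ and diameter $d$, and let $\lambda$ be the first non-zero
eigenvalue of its Riemannian Laplacian. When $\Ric\geq K>0$,
Lichnerowicz \cite{lich} proved
\begin{equation}\label{lich-bound}
\lambda\geq 2K.
\end{equation}
When $\Ric\geq0$, the work of Li-Yau \cite{ly} and Zhong-Yang
\cite{zy} gives
\begin{equation}\label{zy-bound}
\lambda\geq\frac{\pi^2}{d^2},
\end{equation}
and \cite{ly} also treats negative lower bounds. Ling \cite{ling}
obtained estimates in which the curvature and the diameter appear
together. The pointwise condition on the Ricci curvature can be
relaxed to an integral one; see \cite{seto} and its references.

The other basic curvature of a K\"ahler manifold is the holomorphic
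sectional curvature
\[
H(e)=\langle R(e,Je)Je,e\rangle,\qquad |e|=1.
\]
Tsukamoto \cite{ts} showed that a complete K\"ahler manifold with
$H\geq K>0$ is compact. On the other hand, Hitchin \cite{hi} found
metrics with $H>0$ on all Hirzebruch surfaces, and most of these
surfaces carry no K\"ahler metric with $\Ric\geq0$.

It is a natural problem to decide whether the two kinds of estimates
above hold with $H$ in place of the Ricci curvature. X.~Li and K.~Wang
\cite{lw} have estimates involving $H$ and $d$, but they also need a
lower bound of the orthogonal Ricci curvature, and so of $\Ric$.
Assuming only $H\geq K>0$, M.~Wang and X.~Yang \cite{wy} proved
\begin{equation}\label{wy-bound}
\lambda\geq\frac{160(n-1)+288}{81(n-1)+144}\,K .
\end{equation}
The coefficient is less than $2$ for every $n\geq2$, which leaves open
whether (\ref{lich-bound}) holds. We quote these results from memory
and for comparison only. We know of no later improvement of
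(\ref{wy-bound}), and of no estimate by $n$ and $d$ under the sole
condition $H\geq0$. We prove the following two theorems.

\begin{theorem}\label{main-1}
Let $M$ be a closed connected K\"ahler manifold of complex dimension
$n$ with $H\geq K>0$. Then
\[
\lambda\geq 2K.
\]
Equality holds if and only if $n=1$ and $M$ is the round sphere of
curvature $K$. For each fixed $n$, the constant $2$ cannot be replaced
by a larger one.
\end{theorem}

\begin{theorem}\label{main-2}
There is an absolute constant $C$ such that every closed connected
K\"ahler manifold of complex dimension $n$ and diameter $d$ satisfies
\[
\lambda\geq\frac{1}{C\,n^{2/9}\,d^2}\qquad\textrm{if }H\geq0,
\]
and
\[
\lambda\geq\frac{1}{d^2}\exp\left(-Cn(1+Kd^2)\right)
\qquad\textrm{if }H\geq-K,\ K\geq0.
\]
\end{theorem}

Theorem \ref{main-1} replaces (\ref{wy-bound}) by the optimal bound.
Theorem \ref{main-2} is an estimate of Li-Yau type for the holomorphic
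sectional curvature. It follows from an isoperimetric inequality,
Theorem \ref{thm-iso}. Its constants are not claimed to be optimal. In
particular we do not know whether $H\geq0$ implies (\ref{zy-bound}).

Our argument resembles in outline the test function method of Ling \cite{ling}, which develops
that of \cite{ly} and \cite{zy}. One first turns the curvature
hypothesis into an inequality for the gradient that contains
undetermined test functions. One then chooses these functions as
solutions of ordinary differential equations that remove the
unfavorable terms. There are two main differences here. Since $H$ controls the
Bochner formula only up to a divergence, we integrate instead of
working at a maximum point. Also, the function whose gradient we
estimate is not the eigenfunction. It solves a quasilinear equation,
and the nonlinearity of this equation is one of the test functions. A
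$3$-Laplace equation gives Theorem \ref{main-1}. An equation that
forces $|\nabla v|<1$ brings in the diameter and gives Theorem
\ref{main-2}.

The idea of isolating $H$ by an integral Bochner formula is that of
\cite{wy}, and Lemma \ref{div-lemma} should be regarded as a pointwise
form of their argument. For related uses of the complex Hessian see
Munteanu \cite{mu}. Proving a Poincar\'e inequality by solving a
divergence equation is the duality of H\"ormander \cite{ho}; for its
isoperimetric form see Grieser \cite{gr}. Integral estimates for the
flux of a gradient-constrained problem occur in optimal transport
\cite{dep}.

Section \ref{sec-pre} derives the conditions on the test functions,
and Section \ref{sec-proofs} proves the theorems. The test functions
for Theorem \ref{main-2} are constructed in Section
\ref{sec-functions}, which uses no geometry.

\section{Preliminary Estimates}\label{sec-pre}

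Call a smooth function $Y:(0,\infty)\to(0,\infty)$ a \emph{profile}
if $Y'>0$ and, for some $p>2$, the function $t^{-1/(p-1)}Y(t)$ extends
to a smooth positive function on $[0,\infty)$. Let $F$ be the inverse
function of $Y$, defined on $(0,Y(\infty))$, and put $F(0)=0$. Near
$y=0$, both $F(y)/y$ and $F'(y)$ are comparable to $y^{p-2}$.

The first lemma provides the function to be estimated. The Ricci
curvature of $M$ occurs in its proof, but not in any later constant.

\begin{lemma}\label{exist-lemma}
Let $Y$ be a profile, and let $f\not\equiv0$ be a smooth function with
$\int_Mf=0$. There is $v\in C^1(M)$ with $y:=|\nabla v|<Y(\infty)$,
smooth on $M_0=\{y>0\}$, such that the continuous vector field
\[
\sigma=F(y)\frac{\nabla v}{y}\qquad
(\sigma=0\textrm{ on }M\setminus M_0)
\]
satisfies
\begin{equation}\label{v-eq}
\dv\sigma=f
\end{equation}
weakly on $M$. Moreover
\begin{equation}\label{hess-int}
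\int_{M_0}y^{p-2}|\nabla^2v|^2<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Take $k\geq0$ with $\Ric\geq-k$, and put
\[
\Psi(s)=2\|f\|_\infty(d-s)\exp\left(k(d^2-s^2)/2\right),
\qquad 0\leq s<d.
\]
This function is positive and decreasing, and
$\Psi'+ks\Psi\leq-2\|f\|_\infty$. Choose a smooth function
$\tilde F$ on $(0,\infty)$ with $\tilde F'>0$ that equals $F$ on
$(0,Y(\Psi(0))]$ and is a constant multiple of $y^{p-1}$ for large
$y$. Let $G'=\tilde F$, and let $v$ minimize
$\int_M(G(|\nabla v|)+fv)$ among the functions in $W^{1,p}(M)$ with
mean zero. Then $v$ solves (\ref{v-eq}) with $\tilde F$ in place of
$F$.

Both $\tilde F(y)/y$ and $\tilde F'(y)$ are comparable to $y^{p-2}$ on
$(0,\infty)$. Weak solutions of equations with this $p$-Laplace
structure and bounded right side are bounded \cite{se} and of class
$C^{1,\alpha}$ \cite{db,to}. By elliptic regularity $v$ is smooth on
$M_0$. There, in an orthonormal frame with $e_1=\nabla v/y$,
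\begin{equation}\label{nondiv}
\tilde F'(y)v_{11}+\frac{\tilde F(y)}{y}\sum_{j\geq2}v_{jj}=f.
\end{equation}

We bound $y$ by the two-point argument of Andrews and Clutterbuck
\cite{ac}. Let $\varphi(0)=0$ and $\varphi'=Y(\Psi)$, so that
$\tilde F(\varphi')=\Psi$. Suppose that
\[
v(x_+)-v(x_-)-2\varphi\left(\textup{dist}(x_-,x_+)/2\right)
\]
has a positive maximum at $(x_-,x_+)$. Let $\gamma:[-s,s]\to M$ be a
minimal unit speed geodesic from $x_-$ to $x_+$; here $s>0$. As
$\varphi$ is increasing, $\gamma$ also maximizes the expression
obtained on nearby curves by writing length in place of distance. The
first variation gives
$\nabla v(x_\pm)=\varphi'(s)\gamma'(\pm s)\neq0$. Take the second
variation, first by prolonging $\gamma$ equally at both ends, and then
along each member of a parallel orthonormal frame normal to $\gamma$.
We get
\[
v_{11}(x_+)-v_{11}(x_-)\leq2\varphi''(s),\qquad
\sum_{j\geq2}\left(v_{jj}(x_+)-v_{jj}(x_-)\right)\leq2ks\varphi'(s).
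\]
By (\ref{nondiv}),
$f(x_+)-f(x_-)\leq2(\Psi'+ks\Psi)\leq-4\|f\|_\infty$, which is
impossible. So the two-point function is nonpositive, and
$y\leq\varphi'(0)=Y(\Psi(0))$. Hence $\tilde F(y)=F(y)$ on $M$, and
(\ref{v-eq}) holds.

It remains to prove (\ref{hess-int}). On $M_0$ write $X=\nabla v$ and
$D=\nabla^2v$, regarded as an endomorphism. Then
$\nabla\sigma=\mathcal AD$, where
\[
\mathcal A=F'(y)\,e_1\otimes e_1+\frac{F(y)}{y}(I-e_1\otimes e_1)
\]
is bounded below by a positive multiple of $y^{p-2}I$. We have
$\nabla_X\sigma=y\mathcal A\nabla y$, and the Ricci identity gives
\[
\dv(y\mathcal A\nabla y)=Xf+\tr(\mathcal AD^2)+\Ric(X,\sigma).
\]
Fix a smooth nondecreasing function $\chi$ that is $0$ on $[0,1]$ and
$1$ on $[2,\infty)$. Multiply the last equation by $\chi(y/\epsilon)$,
which has compact support in $M_0$, and integrate by parts. The left
side becomes nonpositive. Therefore
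$\int\chi(y/\epsilon)\tr(\mathcal AD^2)$ is bounded independently of
$\epsilon$, and (\ref{hess-int}) follows.
\end{proof}

On $M_0$ put
\[
e_1=\nabla v/y,\qquad e_2=Je_1,\qquad S=D/y.
\]
Define functions $a,b,c,m$, and vector fields $\xi,\eta$ orthogonal
to $e_1$ and $e_2$, by
\begin{equation}\label{S-def}
Se_1=ae_1+be_2+\xi,\qquad Se_2=be_1+ce_2+J\eta,\qquad \tr S=a+c+m.
\end{equation}
Then
\begin{equation}\label{grad-y}
\nabla\log y=ae_1+be_2+\xi\qquad\textrm{and}\qquad \dv e_1=c+m.
\end{equation}
Thus the mean curvature of a level set of $v$ has two parts, $c$ and
$m$. Each has its own divergence formula, and neither formula contains
the Ricci curvature.

\begin{lemma}\label{div-lemma}
Let $V=ce_1-be_2$ and $W=me_1-\xi-\eta$. Then on $M_0$
\begin{align}
\dv V&=-H(e_1)+cm+3\langle\xi,\eta\rangle-|\eta|^2,\label{div-V}\\
\dv W&\leq2cm+\left(1-\frac1n\right)m^2
-2\langle\eta,\xi+\eta\rangle.\label{div-W}
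\end{align}
\end{lemma}

\begin{proof}
Let $X=\nabla v$ and $Z=JX$. Then $\nabla X=D$, $\nabla Z=JD$,
$\dv Z=0$, and
\[
y^4V=\langle DZ,Z\rangle X-\langle DX,Z\rangle Z.
\]
We compute
\begin{align*}
X\langle DZ,Z\rangle&=\langle(\nabla_XD)Z,Z\rangle
+2\langle JDX,DZ\rangle,\\
Z\langle DX,Z\rangle&=\langle(\nabla_ZD)X,Z\rangle+|DZ|^2
-\langle JDX,DZ\rangle.
\end{align*}
Since $(\nabla_XD)Z-(\nabla_ZD)X=R(X,Z)X$, it follows that
\begin{align*}
y^{-4}\dv(y^4V)&=c(a+c+m)-H(e_1)+3\langle JSe_1,Se_2\rangle-|Se_2|^2\\
&=-H(e_1)+4(ac-b^2)+cm+3\langle\xi,\eta\rangle-|\eta|^2.
\end{align*}
By (\ref{grad-y}), $\langle\nabla\log y,V\rangle=ac-b^2$. This proves
(\ref{div-V}).

Next let $N=D-JDJ$. It is twice the orthogonal projection of $D$ on
the symmetric endomorphisms that commute with $J$. So
$\langle N,D\rangle=\frac12|N|^2$ and $|N|\leq2|D|$. The K\"ahler
identity $v_{i\bar jk}=v_{k\bar ji}$ gives $\dv N=\nabla\Delta v$.
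Hence, for any smooth function $v$,
\begin{equation}\label{N-id}
\dv\left((\Delta v)X-NX\right)=(\Delta v)^2-\frac12|N|^2.
\end{equation}
By (\ref{S-def}),
\[
Ne_1=y\left((a+c)e_1+\xi+\eta\right),\qquad Ne_2=JNe_1.
\]
So the vector field in (\ref{N-id}) is $y^2W$. The block of $N$ on the
orthogonal complement of $e_1,e_2$ has size $2n-2$ and trace $2my$.
Therefore
\[
\frac{|N|^2}{2y^2}\geq(a+c)^2+2|\xi+\eta|^2+\frac{m^2}{n}.
\]
This also holds for $n=1$, when $m$, $\xi$ and $\eta$ vanish. Thus
\[
y^{-2}\dv(y^2W)\leq2(a+c)m+\left(1-\frac1n\right)m^2-2|\xi+\eta|^2.
\]
Subtracting
$2\langle\nabla\log y,W\rangle=2am-2\langle\xi,\xi+\eta\rangle$, we
get (\ref{div-W}).
\end{proof}

From now on we write
\[
t=|\sigma|=F(y),\qquad\textrm{so that}\qquad y=Y(t).
\]
The test functions are functions of $t$, and a prime denotes $d/dt$.
On $M_0$, equation (\ref{v-eq}) reads
\begin{equation}\label{t-eq}
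e_1(t)=f-t(c+m).
\end{equation}

\begin{theorem}\label{thm-test}
Let $Y$, $f$ and $v$ be as in Lemma \ref{exist-lemma}. Suppose that
the functions $\mu$ and $\nu$ satisfy
\begin{enumerate}
\item $\mu/t^2$ and $\nu/t^2$ are smooth and positive on $[0,\infty)$,
\item $\mu'\geq0$ and $\nu\leq\mu$,
\item $\mu Y'\leq\nu'Y\leq9\mu Y'$.
\end{enumerate}
Then
\begin{equation}\label{test-ineq}
\int_{M_0}\left(\mu H(e_1)+Q\right)\leq\int_{M_0}f(\mu'c+\nu'm),
\end{equation}
where
\[
Q=t\mu'c^2+(t\mu'+t\nu'-\mu-2\nu)cm
+\left(t\nu'-\nu+\frac{\nu}{n}\right)m^2.
\]
\end{theorem}

\begin{corollary}\label{cor-1}
If $Y(t)=\sqrt t$, that is, $\sigma=|\nabla v|\nabla v$, then
\[
2\int_{M_0}H(e_1)|\sigma|^2\leq\int_Mf^2.
\]
\end{corollary}

\begin{corollary}\label{cor-2}
Suppose that $H\geq-K$ with $K\geq0$. Let $0<\theta\leq1/(2n)$, and
let $\mu$, $\nu$ and $Y$ be the functions in (\ref{mu-nu-def}) and
(\ref{Y-def}). Then
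\[
\int_{M_0}\left(\frac1{1+t}+\frac1n\right)\nu\,(c+m)^2
\leq900\int_Mf^2+32K\int_{M_0}\mu.
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-test}]
Let $q=Y/Y'>0$. By (\ref{grad-y}), $\nabla t=q(ae_1+be_2+\xi)$. Hence
\[
\langle\nabla t,V\rangle=c\,e_1(t)-qb^2,\qquad
\langle\nabla t,W\rangle=m\,e_1(t)-q\langle\xi,\xi+\eta\rangle.
\]
Together with Lemma \ref{div-lemma} and (\ref{t-eq}), this gives
\begin{equation}\label{pointwise}
\dv(\mu V+\nu W)\leq f(\mu'c+\nu'm)-\mu H(e_1)-Q-q\mu'b^2-\mu T,
\end{equation}
where
\[
T=\kappa|\xi|^2+(\kappa+2\beta-3)\langle\xi,\eta\rangle
+(1+2\beta)|\eta|^2,\qquad
\beta=\frac\nu\mu,\quad\kappa=\frac{q\nu'}{\mu}.
\]
Conditions 2 and 3 give $0<\beta\leq1$ and $1\leq\kappa\leq9$. So
\[
4\kappa(1+2\beta)-(\kappa+2\beta-3)^2
=(\kappa-1)(9-\kappa)+4\beta(\kappa+3-\beta)>0,
\]
and $T\geq0$. We may therefore drop the last two terms of
(\ref{pointwise}).

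The function $t$ is bounded on $M$, and $t^2=O(y^{2p-2})=O(y^p)$. By
(\ref{hess-int}), $t^2|S|^2$ is integrable on $M_0$. By condition 1,
so is every term of (\ref{test-ineq}). Multiply (\ref{pointwise}) by
$\chi(y/\epsilon)$ and integrate by parts. The absolute value of the
left side is at most a constant independent of $\epsilon$ times
\[
\int_{\{\epsilon\leq y\leq2\epsilon\}}t^2|S|^2,
\]
which tends to $0$ with $\epsilon$. This proves (\ref{test-ineq}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
Take $\mu=t^2$ and $\nu=t^2/4$. Then $\nu'Y=\mu Y'$, so Theorem
\ref{thm-test} applies. We have $Q\geq t^2(2c^2+cm+m^2/4)$, and
therefore
\[
f(\mu'c+\nu'm)-Q\leq\frac{f^2}{2}
-2\left(tc+\frac{tm}{4}-\frac f2\right)^2-\frac{t^2m^2}{8}
\leq\frac{f^2}{2}.\qedhere
\]
\end{proof}

For the linear equation, $Y(t)=t$, the same $\mu$ and $\nu$ would give
$\kappa=1/2$ and the indefinite form
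$T=\frac12\langle\xi-\eta,\xi-3\eta\rangle$. This is why we do not
take $v$ to be the eigenfunction.

\begin{proof}[Proof of Corollary \ref{cor-2}]
Conditions 1-3 hold by Lemmas \ref{mu-lemma} and \ref{Y-lemma}. Put
$\rho=1/(1+t)$ and $P=\mu c^2+\rho\nu m^2$. By (\ref{mu-eq}),
(\ref{der-bounds}) and $\theta\leq1/(2n)$,
\[
Q\geq P+\rho\mu cm+\frac{\nu m^2}{2n}.
\]
By (\ref{ratio-bounds}),
$\rho\mu|cm|\leq(2\mu c^2\cdot\rho\nu m^2)^{1/2}\leq\frac34P$. By
(\ref{square-bounds}),
\[
|f(\mu'c+\nu'm)|\leq|f|\sqrt{14P}\leq\frac18P+28f^2.
\]
So (\ref{test-ineq}) gives
\[
\int_{M_0}\left[\mu c^2+\left(\rho+\frac4n\right)\nu m^2\right]
\leq224\int_Mf^2+8K\int_{M_0}\mu.
\]
Since $\nu\leq\mu$, the function $(\rho+1/n)\nu(c+m)^2$ is at most
four times the integrand on the left.
\end{proof}

\section{Proof of the Main Results}\label{sec-proofs}

Let $h(M)=\inf|\partial E|/|E|$ be the Cheeger constant. The infimum
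is taken over the open sets $E$ with smooth boundary and volume
$0<|E|\leq|M|/2$. In this section $C$ denotes positive absolute
constants, which may change from line to line.

\begin{theorem}\label{thm-iso}
If $H\geq0$, then
\[
h(M)\geq\frac{1}{C\,n^{1/9}\,d}.
\]
If $H\geq-K$ with $K\geq0$, then
\[
h(M)\geq\frac1d\exp\left(-Cn(1+Kd^2)\right).
\]
\end{theorem}

\begin{proof}
Fix such a set $E$. The constants $A>0$, $0<\theta\leq1/(2n)$,
$\tau\geq1$ and $L\geq1$ will be chosen below. Put $B=A|E|/2$. Take a
smooth function $f$ with $0\leq f\leq A$ on $E$, $-A\leq f\leq0$ on
$M\setminus E$, and
\[
\int_Ef=-\int_{M\setminus E}f=B.
\]
Then $\int_Mf^2\leq2AB$. Let $v$ be given by Lemma \ref{exist-lemma}
for the profile (\ref{Y-def}). Since $Y(\infty)=1$, the oscillation of
$v$ is at most $d$. Testing (\ref{v-eq}) with $v$, we get
\begin{equation}\label{work}
\int_{M_0}tY(t)=-\int_Mfv\leq Bd.
\end{equation}
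In particular
\begin{equation}\label{tail}
|\{t>\tau\}|\leq\int_{\{t>\tau\}}t\leq\frac{Bd}{Y(\tau)}.
\end{equation}
By (\ref{Y-bounds}) and (\ref{work}), $\int_{M_0}\mu\leq2Bd/\theta$.
So Corollary \ref{cor-2} gives
\begin{equation}\label{mean-curv}
\int_{M_0}\left(\frac1{1+t}+\frac1n\right)\nu\,(c+m)^2
\leq CB\left(A+\frac{Kd}{\theta}\right).
\end{equation}

The flux of $\sigma$ through $\partial E$ is $B$. We show that a fixed
part of it remains after $\sigma$ is cut off where it is large. Let
\[
g(t)=\begin{cases}
t,&t\leq\tau,\\
t\left(1-L^{-1}\log(t/\tau)\right),&\tau<t<\tau\exp L,\\
0,&t\geq\tau\exp L,
\end{cases}
\]
and let $U=\{\tau<t<\tau\exp L\}\subset M_0$. We have
$0\leq g\leq\tau\exp L$ and $|g'|\leq1$. The function $g-tg'$ equals
$t/L$ on the middle interval and $0$ on the other two.

The vector field $g(t)e_1$, extended by zero outside $M_0$, differs
from $\sigma$ by a Lipschitz field with compact support in $M_0$. So
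it is continuous and has bounded weak divergence. By (\ref{t-eq}),
\[
\dv(g(t)e_1)=g'f+(g-tg')(c+m)\qquad\textrm{almost everywhere},
\]
where the last term is $0$ outside $U$. At the two corners of $g$ we
set $g'(\tau)=1$ and $g'(\tau\exp L)=0$. This is allowed because
$\nabla t=0$ almost everywhere on a level set of $t$. The divergence
theorem on $E$ now gives
\[
\tau\exp(L)\,|\partial E|
\geq B-2A|\{t>\tau\}|-\frac1L\int_Ut|c+m|.
\]
By (\ref{tail}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{cut}
\tau\exp(L)\,|\partial E|\geq B-\frac{2ABd}{Y(\tau)}
-\frac1L\left(\frac{Bd}{Y(\tau)}\int_Ut(c+m)^2\right)^{1/2}.
\end{equation}

Case (I): $K=0$. Take $\theta=1/(2n)$, $\tau=L=1$ and
$A=\epsilon Y(1)/d$. On $U$ we have $1<t<3$, and so
$\nu/(1+t)\geq t/64$. By (\ref{mean-curv}),
$\int_Ut(c+m)^2\leq CAB$. Thus (\ref{cut}) gives
\[
3|\partial E|\geq B(1-2\epsilon-C\sqrt\epsilon\,)\geq B/2
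\]
when $\epsilon$ is a small enough absolute constant. Using
(\ref{Y-bounds}), we conclude that
\[
\frac{|\partial E|}{|E|}\geq\frac A{12}
\geq\frac{\epsilon}{12\,(16n)^{1/9}\,d}.
\]

Case (II): $K\geq0$ is arbitrary. Take $L\geq2n$, $\theta=1/L$,
$\tau=\exp L$ and $A=1/(16d)$. Then $Y(\tau)\geq1/2$ by
(\ref{Y-bounds}). On $U$ we have $t/(1+t)\geq1/2$ and
$(1+t)^\theta\leq\exp3$, and so $\nu\geq t/C$. By (\ref{mean-curv}),
$\int_Ut(c+m)^2\leq CnB(A+KdL)$. Thus (\ref{cut}) gives
\[
\exp(2L)\,|\partial E|
\geq B\left(\frac34-C\sqrt{\frac{n(1+Kd^2)}{L}}\,\right).
\]
Let $L$ be a large enough absolute multiple of $n(1+Kd^2)$. Then the
right side is at least $B/2=|E|/(64d)$, and the second estimate
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\Delta u=-\lambda u$ with $u\not\equiv0$. Apply Lemma
\ref{exist-lemma} with $Y(t)=\sqrt t$ and $f=\Delta u$. The field
$\sigma-\nabla u$ is weakly divergence free, so
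\[
\int_M|\sigma|^2=\int_M|\nabla u|^2+\int_M|\sigma-\nabla u|^2.
\]
By Corollary \ref{cor-1},
\begin{equation}\label{chain}
2K\int_M|\nabla u|^2\leq2\int_{M_0}H(e_1)|\sigma|^2
\leq\int_M(\Delta u)^2=\lambda\int_M|\nabla u|^2.
\end{equation}
Hence $\lambda\geq2K$.

Suppose that $\lambda=2K$. Equality in the first step of (\ref{chain})
forces $\sigma=\nabla u$, and $H(e_1)=K$ on $M_0$. So
$e_1=\nabla u/|\nabla u|$ minimizes $H$ wherever $\nabla u\neq0$. We
use Berger's argument at a minimum of $H$; see \cite{gk}. Let $z$ be a
unit vector orthogonal to $e_1$ and $e_2$. The mean over
$\phi\in[0,2\pi]$ of
$H\left(e_1\cos r+(z\cos\phi+Jz\sin\phi)\sin r\right)$ is
\[
K\cos^4r+4\langle R(e_1,e_2)Jz,z\rangle\cos^2r\sin^2r+H(z)\sin^4r.
\]
It is at least $K$. Letting $r\to0$, we get
$\langle R(e_1,e_2)Jz,z\rangle\geq K/2$. Complete $e_1$ to a unitary
basis $e_1,z_2,\dots,z_n$. Then
\begin{equation}\label{ric-low}
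\Ric(e_1,e_1)=H(e_1)+\sum_{j=2}^n\langle R(e_1,e_2)Jz_j,z_j\rangle
\geq\frac{n+1}{2}K.
\end{equation}
On the other hand, integrating (\ref{N-id}) for the function $u$ and
using $|N|\leq2|D|$, we get
$\int_M|\nabla^2u|^2\geq\frac12\int_M(\Delta u)^2$. The Bochner
formula then gives
\[
\int_M\Ric(\nabla u,\nabla u)\leq\frac12\int_M(\Delta u)^2
=K\int_M|\nabla u|^2.
\]
With (\ref{ric-low}), this shows that $n=1$. Now $H$ is the Gauss
curvature, and Obata's theorem \cite{ob} says that a closed surface
with curvature at least $K$ and $\lambda=2K$ is the round sphere of
curvature $K$. Conversely, this sphere has $\lambda=2K$.

Finally let $n\geq2$ and $K_1>K$, and define $K_2$ by
$1/K_1+1/K_2=1/K$. Take the product of the sphere of curvature $K_1$
with $\mathbb{CP}^{n-1}$ of constant holomorphic sectional curvature
$K_2$. On a unit vector whose first component has squared length $s$,
\[
H=K_1s^2+K_2(1-s)^2\geq K.
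\]
The eigenfunctions of the first factor give $\lambda\leq2K_1$. Since
$K_1$ can be arbitrarily close to $K$, the constant $2$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Combine Theorem \ref{thm-iso} with Cheeger's inequality
$\lambda\geq h(M)^2/4$, see \cite{ch}.
\end{proof}

\section{Functions}\label{sec-functions}

We need test functions for which condition 3 of Theorem \ref{thm-test}
admits a bounded profile. This requires $\nu'/\mu$ to be integrable at
infinity. The term $\nu m^2/n$ in $Q$ allows $\nu$ to grow a little
more slowly than $t$, and this is enough. We then determine $\mu$ by a
linear differential equation that makes the coefficient of $cm$ in $Q$
small.

\begin{lemma}\label{mu-lemma}
Let $0<\theta\leq1/2$ and $\rho=1/(1+t)$, and let
\begin{equation}\label{mu-nu-def}
\nu=t^2\rho^{1+\theta},\qquad\mu=t^2\rho\,w,\qquad
w=1+\frac{1+\theta}{\theta}(1-\rho^\theta).
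\end{equation}
Then for $t>0$
\begin{gather}
t\mu'+t\nu'-\mu-2\nu=\rho\mu,\label{mu-eq}\\
\nu\leq\mu,\qquad\rho\mu\leq2\nu,\label{ratio-bounds}\\
\mu\leq t\mu'\leq\frac52\mu,\qquad
(1+\rho-\theta)\nu\leq t\nu'\leq(1+\rho)\nu,\label{der-bounds}\\
(\mu')^2\leq10\mu,\qquad(\nu')^2\leq4\rho\nu.\label{square-bounds}
\end{gather}
\end{lemma}

\begin{proof}
From $t\rho'=-\rho(1-\rho)$ we get
\begin{equation}\label{w-eq}
\frac{tw'}{w}=(1+\theta)(1-\rho)\frac\nu\mu
\end{equation}
and
\begin{equation}\label{derivs}
t\nu'=2\nu-(1+\theta)(1-\rho)\nu,\qquad
t\mu'=(1+\rho)\mu+(1+\theta)(1-\rho)\nu.
\end{equation}
Adding the last two equations gives (\ref{mu-eq}). Next,
\[
1\leq\frac\mu\nu=1+\frac{1+2\theta}{\theta}
\left((1+t)^\theta-1\right)\leq1+2t,
\]
which gives (\ref{ratio-bounds}). The bounds (\ref{der-bounds}) follow
from (\ref{derivs}) and $\nu\leq\mu$. Finally
$1-\rho^\theta\leq\theta t$, so $w\leq1+\frac32t$ and
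$\mu/t^2\leq3/2$. Also $\nu/t^2\leq\rho$. These two inequalities and
(\ref{der-bounds}) give (\ref{square-bounds}).
\end{proof}

\begin{lemma}\label{Y-lemma}
With $\mu$ and $\nu$ as in Lemma \ref{mu-lemma}, let
\begin{equation}\label{Y-def}
Y(t)=\exp\left(-\frac19\int_t^\infty\frac{\nu'(s)}{\mu(s)}\,ds\right).
\end{equation}
Then $Y$ is a profile, $Y(\infty)=1$ and $\nu'Y=9\mu Y'$. Moreover
\begin{equation}\label{Y-bounds}
\mu\leq\frac2\theta\,tY,\qquad
Y(1)\geq\left(\frac\theta8\right)^{1/9},\qquad
Y\left(\exp(1/\theta)\right)\geq\frac12.
\end{equation}
\end{lemma}

\begin{proof}
Write $1+\rho=2\rho+(1-\rho)$. By (\ref{der-bounds}), (\ref{w-eq}) and
$\nu\leq\mu$,
\[
0<\frac{\nu'}{\mu}\leq\frac{2\rho}{t}+\frac{(1-\rho)\nu}{t\mu}
\leq\left(\log\left((1-\rho)^2w\right)\right)'.
\]
The function $w$ increases from $1$ to
$w_\infty=2+1/\theta\leq2/\theta$. So the integral in (\ref{Y-def})
converges, $Y(\infty)=1$, $Y'>0$, $\nu'Y=9\mu Y'$, and
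\begin{equation}\label{Y-low}
Y^9\geq(1-\rho)^2\frac{w}{w_\infty}.
\end{equation}
The function $t\nu'/\mu$ is smooth on $[0,\infty)$ and equals $2$ at
$t=0$. Hence $t^{-2/9}Y$ is smooth and positive on $[0,\infty)$, and
$Y$ is a profile with $p=11/2$.

Both $1-\rho$ and $w/w_\infty$ lie in $(0,1)$. So (\ref{Y-low})
implies $Y\geq(1-\rho)w/w_\infty$. Since $\mu=t(1-\rho)w$, this is the
first inequality in (\ref{Y-bounds}). At $t=1$ we have $1-\rho=1/2$
and $w\geq1$, which gives the second. At $t=\exp(1/\theta)$ we have
$1-\rho\geq1/2$ and $w/w_\infty\geq1-\rho^\theta\geq1/2$. Thus
$Y^9\geq1/8$ there, which gives the third.
\end{proof}

\end{document}
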